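\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sym}{Sym}
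\DeclareMathOperator{\Imag}{Im}

\begin{document}

\title[Cyclic homogeneous manifolds of dimension at most four]
{A short proof of the classification of cyclic homogeneous Riemannian
manifolds of dimension at most four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A homogeneous Riemannian manifold is cyclic when the torsion of one of its
canonical connections has no totally skew-symmetric part. The
simply-connected ones of dimension at most four were classified by Kowalski
and Tricerri in the traceless case, and by Gadea, Gonz\'alez-D\'avila and
Oubi\~na in general. We give a short proof of the whole classification,
traceless case included, which uses no earlier classification of cyclic
spaces. It rests on the fact that nonzero torsion forces the holonomy algebra
to have dimension at most one, and it determines the connections as well as
the metrics.
\end{abstract}

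\maketitle

\section{Introduction}

In \cite[Theorems 7.1 and 7.3]{GGO}, Gadea, Gonz\'alez-D\'avila and Oubi\~na
listed the simply-connected cyclic homogeneous Riemannian manifolds of
dimensions three and four. Their motivation came from spin geometry, where the
traceless cyclic spaces are those whose Dirac operator has the same form as on
a symmetric space.

Here a homogeneous Riemannian manifold is \emph{cyclic} when it can be written
as $G/K$, with a reductive decomposition $\fg=\fk\oplus\fm$, so that
\begin{equation}\label{cyc}
\langle[X,Y]_\fm,Z\rangle+\langle[Y,Z]_\fm,X\rangle
+\langle[Z,X]_\fm,Y\rangle=0,\qquad X,Y,Z\in\fm,
\end{equation}
and \emph{traceless cyclic} when this can be done with $G$ unimodular. The two
conditions correspond to the classes $\mathcal S_1\oplus\mathcal S_2$ and
$\mathcal S_2$ of homogeneous structures of Tricerri and Vanhecke \cite{TV}.

The traceless half of the list is due to Kowalski and Tricerri \cite{KT}.
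Cyclic metric Lie groups, for which $\fk=0$, were classified up to dimension
five in \cite{GGOLie}, and in all dimensions by Abid, Benayadi, Boucetta, El
Ouali and Lebzioui \cite{ABBEL}. Inoguchi and Ohno \cite{IO} completed the
description of all homogeneous structures in dimension three, and Wang, Yan
and Zhang \cite{WYZ} characterized the cyclic nilmanifolds.

The only proof of the full list that we know of is that of \cite{GGO}. It
quotes the traceless case from \cite{KT} and the four-dimensional
nonunimodular groups from \cite{GGOLie}. It then splits each remaining space
as a semidirect product of a line and a traceless cyclic space, runs through
the list in one dimension less, and solves for the admissible derivations of
each entry.

Our purpose is to replace all of this, including the two quoted
classifications, by one argument valid in both dimensions and for any trace.
If the torsion is nonzero, the holonomy algebra is either zero or spanned by a
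single element $A$. In the second case $A$ singles out a plane $P\subset\fm$,
and the Lie algebra can be read off from the Jacobi identity and \eqref{cyc}
for triples containing a basis of $P$. Apart from the standard correspondence
between connections and Lie algebras, we need only textbook Lie theory and
Milnor's bases in dimension three.

Several ingredients are known. Our treatment of solvable groups is that of
\cite[Proposition 5.5]{GGOLie} and \cite[Section 2]{ABBEL}, repeated for
completeness. The invariance of the torsion under holonomy was used to
classify naturally reductive spaces by Kowalski and Vanhecke \cite{KV} and by
Agricola, Ferreira and Friedrich \cite{AFF}. Sorting homogeneous
four-manifolds by their isotropy in $SO(4)$ goes back to Ishihara \cite{Ish};
see also \cite{Pat}. Equation \eqref{b} below has a counterpart for
nilmanifolds in \cite[Section 3]{WYZ}. We know \cite{KT} only through the
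accounts in \cite{GGO,GGOLie}, so we claim no priority for individual steps in
the traceless case.

Section \ref{secpre} reduces the problem to Lie algebras. In Section
\ref{secex} we construct the spaces of the list and check that they are
cyclic. Section \ref{sechol} bounds the holonomy (Proposition \ref{hol}), and
Section \ref{seccla} contains the classification (Theorems \ref{three} and
\ref{four}).

\section{Preliminaries}\label{secpre}

Throughout, $(M,g)$ is a connected, simply-connected, complete Riemannian
manifold of dimension $n$. An \emph{Ambrose--Singer connection}, or
AS-connection, is a metric connection $\nabla$ whose torsion $T$ and curvature
$R_{XY}=\nabla_{[X,Y]}-[\nabla_X,\nabla_Y]$ are $\nabla$-parallel. The torsion
is \emph{cyclic} if the cyclic sum of $g(T_XY,Z)$ is zero, and
\emph{traceless} if its \emph{trace form} $\eta(X)=\tr T_X$ is zero.

\begin{definition}
A \emph{model} is a Lie algebra $\fg=\fk\oplus\fm$, together with an inner
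product on $\fm$, such that $\fk$ is a subalgebra, $[\fk,\fm]\subset\fm$, and
this action identifies $\fk$ with a subalgebra of $\fso(\fm)$. Its torsion and
curvature are
\begin{equation}\label{TR}
T_XY=-[X,Y]_\fm,\qquad R_{XY}=[X,Y]_\fk,\qquad X,Y\in\fm.
\end{equation}
It is \emph{cyclic} if \eqref{cyc} holds. Isomorphisms of models are required
to respect $\fk$, $\fm$ and the inner product.
\end{definition}

We use three standard facts, valid in every dimension.
\begin{enumerate}
\item[(i)] The canonical connection of a reductive homogeneous Riemannian
manifold is an AS-connection, and it satisfies \eqref{TR} at the origin
\cite[Chapter X, \S2]{KN}.

\item[(ii)] Given an AS-connection and $o\in M$, let $\fm=T_oM$ and let
$\fk\subset\fso(\fm)$ be the span of the operators $R_{XY}$, which is the
holonomy algebra. Then \eqref{TR} makes $\fk\oplus\fm$ a model. This is the
Nomizu construction (\cite{Nom}, \cite[Chapter 1]{TV}). By definition,
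\begin{equation}\label{span}
\fk=[\fm,\fm]_\fk.
\end{equation}

\item[(iii)] Let two manifolds as above carry AS-connections. A linear
isometry between tangent spaces which matches the torsions and the curvatures
is the differential of an isometry which matches the connections.
\end{enumerate}
Fact (iii) follows from \cite[Chapter VI, Theorem 7.8]{KN}. Indeed, metric
connections on complete manifolds are complete, and an affine map between them
that is isometric at one point is isometric everywhere. Thus it is enough to
classify models.

The left side of \eqref{cyc} is alternating, so it need only be tested on
triples of distinct basis vectors. Orthogonal direct sums of cyclic models are
cyclic, and correspond to Riemannian products. In particular, taking the
product with a line preserves \eqref{cyc} and does not affect whether $T$ or
$\eta$ vanishes.

Finally, every three-dimensional unimodular Lie algebra with an inner product
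has an orthonormal basis such that
\begin{equation}\label{mil}
[e_2,e_3]=\lambda_1e_1,\qquad[e_3,e_1]=\lambda_2e_2,\qquad
[e_1,e_2]=\lambda_3e_3
\end{equation}
(see \cite[\S4]{Mil}). Replacing $e_3$ by $-e_3$ changes the sign of every
$\lambda_i$. The signs $(+,+,+)$, $(+,+,-)$, $(+,0,-)$ and $(0,0,+)$ give the
simply-connected groups $SU(2)$, $\widetilde{SL(2,\R)}$, $E(1,1)$ and the
Heisenberg group $H_3$, respectively.

\section{Examples of cyclic homogeneous Riemannian manifolds}\label{secex}

Each example comes with a cyclic model whose torsion is nonzero.

\begin{example}\label{exdiag}
For $(\alpha_1,\dots,\alpha_{n-1})\neq0$, let
$G^n(\alpha_1,\dots,\alpha_{n-1})$ be the group $\R\ltimes\R^{n-1}$ in which
$u\in\R$ acts by $\diag(\ee^{\alpha_1u},\dots,\ee^{\alpha_{n-1}u})$, with the
left-invariant metric
\[
\dd u^2+\textstyle\sum_i\ee^{-2\alpha_iu}\dd x_i^2.
\]
For $\rho+\sigma\ne0$ and $\lambda>0$, let $\Gamma(\rho,\sigma,\lambda)$ be the
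group $\R^2\ltimes\R^2$ in which $(u,v)$ acts by
$\diag(\ee^{\rho u+\lambda v},\ee^{\sigma u-\lambda v})$, with the
left-invariant metric
\[
\dd u^2+\dd v^2+\ee^{-2(\rho u+\lambda v)}\dd x^2
+\ee^{-2(\sigma u-\lambda v)}\dd y^2.
\]
Take $\fk=0$. In the standard orthonormal basis the bracket of two vectors is
a multiple of one of them, so \eqref{cyc} holds. The first family is traceless
exactly when $\sum_i\alpha_i=0$, and the second never is.

The group $G^2(\alpha)$ is the hyperbolic plane of curvature $-\alpha^2$. The
group $G^3(\alpha,-\alpha)$ is $E(1,1)$ with $\lambda_1=-\lambda_3=|\alpha|$
and $\lambda_2=0$. Indeed, for these constants $e_1$ and $e_3$ span an abelian
ideal on which $\ad_{e_2}$ is symmetric, with eigenvalues $\pm\alpha$.
\end{example}

\begin{example}\label{exsl}
For \eqref{mil} with $\fk=0$, condition \eqref{cyc} reads
$\lambda_1+\lambda_2+\lambda_3=0$. So $\widetilde{SL(2,\R)}$, with
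$\lambda_1,\lambda_2>0$ and $\lambda_3=-(\lambda_1+\lambda_2)$, is traceless
cyclic.
\end{example}

\begin{example}\label{exrot}
Let $L$ be the simply-connected metric Lie group given by \eqref{mil} with
$\lambda_1=\lambda_2$ and $\lambda_3\ne0$. It is $SU(2)$, $H_3$ or
$\widetilde{SL(2,\R)}$, according as $\lambda_1\lambda_3$ is positive, zero or
negative. The map
\[
Ae_1=e_2,\qquad Ae_2=-e_1,\qquad Ae_3=0
\]
is a skew-symmetric derivation. It generates a circle of isometric
automorphisms, and $L=(SO(2)\ltimes L)/SO(2)$. Take $\fk=\R A$, and let $\fm$
have the orthonormal basis $e_1,e_2,f_3$, where
\begin{equation}\label{f3}
f_3=e_3-(\lambda_1+\tfrac12\lambda_3)A.
\end{equation}
Then
\[
[e_2,f_3]=-\tfrac12\lambda_3e_1,\qquad[f_3,e_1]=-\tfrac12\lambda_3e_2,\qquad
[e_1,e_2]_\fm=\lambda_3f_3,
\]
so this model is traceless cyclic.
\end{example}

\begin{example}\label{exheis}
In Example \ref{exrot} let $\lambda_1=0$, so that $L$ is $H_3$ with an
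arbitrary left-invariant metric. For $\alpha\ne0$, adjoin to $\fm$ an
orthogonal unit vector $e_0$ acting as the derivation
\begin{equation}\label{e0}
\ad_{e_0}=\diag(0,\alpha,\alpha,2\alpha)
\quad\text{in the basis }A,e_1,e_2,e_3.
\end{equation}
This is a model of $\bigl(\R\ltimes_\tau(SO(2)\ltimes H_3)\bigr)/SO(2)$, where
$\tau(t)=\exp(t\ad_{e_0})$. The subgroup $\R\ltimes H_3$ is simply transitive,
so the manifold is the orthogonal semidirect product in which $t$ acts by
$\diag(\ee^{\alpha t},\ee^{\alpha t},\ee^{2\alpha t})$. The vector $e_0$ is
orthogonal to the image of $T$, and $T_{e_0}$ is diagonal in the basis
$e_0,e_1,e_2,f_3$. Hence \eqref{cyc} also holds for the triples containing
$e_0$. Here $\eta(e_0)=-4\alpha\neq0$.
\end{example}

\begin{example}\label{exprod}
The surfaces $S^2(r)$ and $H^2(r)$, of curvature $\kappa=\pm r^{-2}$, have the
torsion-free model
\begin{equation}\label{surf}
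\fk=\R A,\qquad Ae_1=e_2,\qquad Ae_2=-e_1,\qquad[e_1,e_2]=\kappa A.
\end{equation}
Its direct sum with the model of $G^2(\alpha)$ is cyclic, with $\eta\ne0$. We
obtain
\begin{align*}
H^2(r_1)\times S^2(r_2)&=\bigl(G^2(\alpha)\times SO(3)\bigr)/SO(2),\\
H^2(r_1)\times H^2(r_2)&=\bigl(G^2(\alpha)\times SO_0(1,2)\bigr)/SO(2),
\end{align*}
where $r_1=1/|\alpha|$ and $r_2=r$.
\end{example}

\begin{example}\label{exaff}
Consider the pairs $(B,w)$, where $w=(u,v)^{\mathsf t}\in\R^2$ and $B$ is a
positive definite symmetric matrix of determinant one, that is,
\[
B=\begin{pmatrix}z-x&-y\\-y&z+x\end{pmatrix},\qquad z=\sqrt{1+x^2+y^2}.
\]
The group $SL(2,\R)\ltimes\R^2$ acts transitively on them by
\[
(h,c)\cdot(B,w)=\bigl((h^{-1})^{\mathsf t}Bh^{-1},\,hw+c\bigr),
\]
with isotropy $SO(2)$ at $(I,0)$. For $\lambda>0$ it preserves the metric
$g=\dd w^{\mathsf t}B\,\dd w-\lambda^2\det(\dd B)$, which in coordinates is
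\begin{equation}\label{metric}
\begin{split}
g={}&(z-x)\,\dd u^2+(z+x)\,\dd v^2-2y\,\dd u\,\dd v\\
&+\lambda^2z^{-2}\bigl((1+y^2)\,\dd x^2+(1+x^2)\,\dd y^2
-2xy\,\dd x\,\dd y\bigr).
\end{split}
\end{equation}
This is Kowalski's four-dimensional generalized symmetric space \cite{Kow}.
Take $\fm=\Sym_0\oplus\R^2$, where $\Sym_0$ denotes the traceless symmetric
endomorphisms. The induced norm is $\|(S,w)\|^2=2\lambda^2\tr S^2+\|w\|^2$.
The only brackets in $\fm$ with an $\fm$-component are $[S,w]=Sw$. So
$\eta=0$, and \eqref{cyc} reduces to the identity
$\langle Sw,w'\rangle=\langle Sw',w\rangle$.
\end{example}

\begin{remark}
In the arXiv version of \cite{GGO} a parenthesis is misplaced in each of
\eqref{f3} and \eqref{metric}. In the latter it leaves $-2xy\,\dd x\,\dd y$
outside the last bracket, which would make $g$ indefinite for large $x=y$.
\end{remark}

\section{Holonomy of cyclic AS-connections}\label{sechol}

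In this section $\fg=\fk\oplus\fm$ is a cyclic model satisfying \eqref{span},
with $T\ne0$ and $n=\dim\fm\leqslant4$.

\begin{lemma}\label{eig}
A nonzero element $A$ of $\fk$ either has rank two, or has rank four and, after
rescaling, eigenvalues $\pm\ii,\pm2\ii$.
\end{lemma}

\begin{proof}
The map $A$ is diagonalizable over $\mathbb C$, and it is a derivation of the
nonzero product $[\cdot,\cdot]_\fm$. So the sum of some two eigenvalues is an
eigenvalue. As the spectrum is symmetric about $0$, three eigenvalues, not
necessarily distinct, add up to zero. Two of the three have the same modulus,
because $n\leqslant4$. If $A$ has rank four these two cannot be opposite, so
they are equal and the third has twice their modulus.
\end{proof}

\begin{proposition}\label{hol}
The algebra $\fk$ has dimension at most one.
\end{proposition}

\begin{proof}
Embed $\fm$ isometrically in the quaternions $\HH$, and let $\fk$ act as zero
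on $\fm^\perp$. Recall that $\fso(4)=\Imag\HH\oplus\Imag\HH$, where $(p,q)$
acts by $x\mapsto px-xq$. The four eigenvalues of $(p,0)$ have equal moduli,
and so do those of $(0,q)$. By Lemma \ref{eig}, $\fk$ therefore projects
injectively to both summands.

Suppose that $\dim\fk\geqslant2$. Since $\Imag\HH\cong\fso(3)$ has no
two-dimensional subalgebra, $\fk$ is the graph of an automorphism
$p\mapsto u^{-1}pu$, with $u$ a unit quaternion. Then $\fk$ annihilates $u$, so
$\fk=\fso(E)$ for the three-dimensional space $E=u^\perp\subset\fm$.

For $X\in E$ write $\widehat X\in\fk$ for the map $Y\mapsto X\times Y$. The
$\fk$-modules $E$, $\Lambda^2E$ and $\fk$ are isomorphic and absolutely
irreducible. By Schur's lemma, $[X,Y]_\fm=c\,X\times Y$ on $E$, and
\eqref{cyc} gives $c=0$. Thus $[E,E]\subset\fk$. As $T\ne0$, we must have
$\fm=E\oplus\R u$ and, again by Schur's lemma,
\[
[u,X]=aX+b\widehat X\quad(X\in E),\qquad a,b\in\R,\quad a\ne0.
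\]
Since $u$ commutes with $\fk$, the Jacobi identity yields
\[
0=[u,[X,Y]]=2a[X,Y]+2b\,X\times Y,\qquad X,Y\in E.
\]
The two terms lie in $\fk$ and in $\fm$, so $[E,E]=0$ and $b=0$. Hence
$[\fm,\fm]_\fk=0$, which contradicts \eqref{span}.
\end{proof}

\section{Classification in dimensions three and four}\label{seccla}

We can now prove the two classification theorems of \cite{GGO}, whose parts
(A) are those of \cite{KT}. For every space listed, an adapted quotient
expression and reductive decomposition were given in Section \ref{secex}.

\begin{theorem}\label{three}
Let $(M,g)$ be connected, simply-connected and complete, with $\dim M=3$.

\smallskip
\noindent{\bf (A)} There is an AS-connection on $M$ with nonzero traceless
cyclic torsion if and only if $M$ is isometric to one of these metric Lie
groups, in the notation of \eqref{mil}:
\begin{enumerate}
\item[{\bf (A1)}] $\widetilde{SL(2,\R)}$, with $\lambda_1,\lambda_2>0$,
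$\lambda_1\ne\lambda_2$ and $\lambda_3=-(\lambda_1+\lambda_2)$;
\item[{\bf (A2)}] $E(1,1)$, with $\lambda_1=-\lambda_3>0$ and $\lambda_2=0$;
\item[{\bf (A3)}] $\widetilde{SL(2,\R)}$, $SU(2)$ or $H_3$, with
$\lambda_1=\lambda_2$ and $\lambda_3\ne0$.
\end{enumerate}

\noindent{\bf (B)} There is an AS-connection on $M$ with cyclic torsion and
$\eta\ne0$ if and only if $M$ is isometric to some $G^3(\alpha,\beta)$ with
$\alpha+\beta\ne0$.
\end{theorem}

\begin{theorem}\label{four}
Let $(M,g)$ be connected, simply-connected and complete, with $\dim M=4$.

\smallskip
\noindent{\bf (A)} There is an AS-connection on $M$ with nonzero traceless
cyclic torsion if and only if $M$ is isometric to one of:
\begin{enumerate}
\item[{\bf (A1)}] $G^4(\alpha,\beta,\gamma)$, with
$(\alpha,\beta,\gamma)\ne0$ and $\alpha+\beta+\gamma=0$;
\item[{\bf (A2)}] $\R^4$ with the metric \eqref{metric}, for some $\lambda>0$;
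\item[{\bf (A3)}] the Riemannian product of a line and a space of Theorem
{\rm\ref{three}(A)}.
\end{enumerate}

\noindent{\bf (B)} There is an AS-connection on $M$ with cyclic torsion and
$\eta\ne0$ if and only if $M$ is isometric to one of:
\begin{enumerate}
\item[{\bf (B1)}] $G^4(\alpha,\beta,\gamma)$, with $\alpha+\beta+\gamma\ne0$;
\item[{\bf (B2)}] $\Gamma(\rho,\sigma,\lambda)=\R^2\ltimes\R^2$, with
$\rho+\sigma\ne0$ and $\lambda>0$;
\item[{\bf (B3)}] the orthogonal semidirect product $\R\ltimes H_3$ of Example
{\rm\ref{exheis}}, with $\alpha\ne0$ and any left-invariant metric on $H_3$;
\item[{\bf (B4)}] $H^2(r_1)\times S^2(r_2)$ or $H^2(r_1)\times H^2(r_2)$, with
$r_1,r_2>0$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorems \ref{three} and \ref{four}]
The lists consist of the manifolds of Section \ref{secex} and the products of
the traceless three-dimensional ones with a line, sorted by dimension and by
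the vanishing of $\eta$. (The manifolds of Example \ref{exsl} with
$\lambda_1=\lambda_2$ appear in Theorem \ref{three}(A3).) By (i), they carry
the required connections.

Conversely, let $\fg=\fk\oplus\fm$ be the model given by (ii) for an
AS-connection with nonzero cyclic torsion. By (iii), it suffices to show that
it is one of the models of Section \ref{secex}, or the direct sum of a line
and a model of Example \ref{exsl} or \ref{exrot}. By Proposition \ref{hol}
there are two cases.

\medskip
\noindent{\sf Case I: $\fk=0$.} Write \eqref{cyc} as
\begin{equation}\label{sym}
\langle[U,X],Y\rangle-\langle X,[U,Y]\rangle=-\langle U,[X,Y]\rangle.
\end{equation}
It shows that the centre of any subalgebra of $\fg$ is orthogonal to the
derived algebra of that subalgebra. In particular, nilpotent subalgebras are
abelian.

Suppose that $\fg$ is not solvable. As $n\leqslant4$, a Levi factor is simple
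of dimension three, and it acts trivially on the radical, which has dimension
at most one. So the radical is central, hence orthogonal to the Levi factor.
The latter has a basis \eqref{mil} whose constants are nonzero and add up to
zero. Up to their order and a common sign this is Example \ref{exsl}, with a
line added if $n=4$.

Suppose that $\fg$ is solvable. Then $\fn=[\fg,\fg]$ is nilpotent, hence
abelian. For $U\in\fa=\fn^\perp$, the map $\ad_U$ is symmetric by \eqref{sym}.
Its image lies in $\fn$, so it vanishes on $\fa$. Thus $\fa$ is abelian and
acts on $\fn$ by commuting symmetric maps. Choose an orthonormal basis
$\{X_j\}$ of $\fn$ with $[U,X_j]=\mu_j(U)X_j$. The forms $\mu_j\in\fa^*$ are
not all zero, since $T\ne0$.

If they span a line, let $U\in\fa$ be a unit vector orthogonal to their common
kernel. Then $U^\perp$ is an abelian ideal on which $\ad_U$ is symmetric, and
we have $G^n(\alpha_1,\dots,\alpha_{n-1})$. Otherwise $\dim\fa=\dim\fn=2$ and
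$\mu_1,\mu_2$ are independent. An orthonormal basis $U,V$ of $\fa$ with
$\mu_1(V)=-\mu_2(V)>0$ then gives $\Gamma(\mu_1(U),\mu_2(U),\mu_1(V))$.

\medskip
\noindent{\sf Case II: $\fk=\R A\ne0$.} By Lemma \ref{eig}, after rescaling $A$
there is an $A$-invariant orthogonal splitting $\fm=P\oplus Q$, where $P$ has
an orthonormal basis with $Ae_1=e_2$, $Ae_2=-e_1$, and $A|_Q$ either vanishes
or has eigenvalues $\pm2\ii$. The automorphism $\exp(\pi\ad_A)$ is $-1$ on $P$
and $+1$ on $\fs=\R A\oplus Q$. Hence $\fs$ is a subalgebra, it contains
$C=[e_1,e_2]$, and it acts on $P$ by a representation $\varphi(U)=\ad_U|_P$.
The Jacobi identity for $U,e_1,e_2$ reads
\begin{equation}\label{jac}
[U,C]=\bigl(\tr\varphi(U)\bigr)\,C,\qquad U\in\fs.
\end{equation}

\smallskip
\noindent{\sf Case IIa: $AQ\ne0$.} Being traceless on the planes $P$ and $Q$,
the element $A$ commutes with $[P,P]$ and $[Q,Q]$. These therefore lie in
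$\ker\ad_A=\fk$, and $T\ne0$ implies $\varphi(Q)\ne0$. As $Q$ has no
$A$-invariant line, $\varphi$ is injective on $Q$. Moreover
\[
\varphi(Q)=\varphi([A,Q])\subset[\varphi(A),\fgl(P)]=\Sym_0(P).
\]
So $\varphi$ is an isomorphism of $\fs$ onto $\fsl(P)$, taking $\fk$ to
$\fso(P)$ and $Q$ to $\Sym_0(P)$. By \eqref{jac}, $C$ is central in $\fs$, so
$C=0$ and $\fg=\fsl(P)\ltimes P$. The inner product on $Q$ is $A$-invariant,
hence a positive multiple of $\tr(SS')$. This is Example \ref{exaff}.

\smallskip
\noindent{\sf Case IIb: $AQ=0$.} Now $A$ is central in $\fs$, so
\[
\varphi(U)=a(U)\,\mathrm{Id}+b(U)\,\varphi(A),\qquad U\in\fs,
\]
where $a$ and $b$ are linear forms vanishing on $[\fs,\fs]$, and $b(A)=1$.
Putting $U=C$ in \eqref{jac} gives $a(C)=0$. Condition \eqref{cyc} for
$U,e_1,e_2$ reads
\begin{equation}\label{b}
2b(U)=-\langle C_\fm,U\rangle,\qquad U\in Q.
\end{equation}

Suppose that $C_\fm\ne0$, and put
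\[
\lambda_3=\|C_\fm\|,\qquad e_3=C/\lambda_3,\qquad f_3=C_\fm/\lambda_3,\qquad
\lambda_1=\lambda_2=b(e_3).
\]
Then $e_1,e_2,e_3$ satisfy \eqref{mil}. The vector $e_3-f_3$ is a multiple of
$A$, and $b(f_3)=-\lambda_3/2$ by \eqref{b}, so \eqref{f3} holds. If $n=3$, this
is Example \ref{exrot}. If $n=4$, let $e_0\in Q$ be a unit vector orthogonal to
$f_3$, and put $\alpha=a(e_0)$. Then $b(e_0)=0$ by \eqref{b}, and together with
\eqref{jac} this gives \eqref{e0}. Applying $b$ to $[e_0,e_3]=2\alpha e_3$, we
get $\alpha\lambda_1=0$. So we have Example \ref{exrot} with a line added if
$\alpha=0$, and Example \ref{exheis} if $\alpha\ne0$.

Suppose finally that $C_\fm=0$, say $C=\kappa A$. By \eqref{b},
$Q=\ker b\supset[\fs,\fs]$. Thus $[Q,\fm]\subset\fm$, and \eqref{span} forces
$\kappa\ne0$. Since $A$ is central in $\fs$, \eqref{jac} gives $a=0$, so
$[Q,P]=0$. Therefore $\fg$ is the direct sum of the Lie algebra $Q$ and the
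model \eqref{surf}. As $T\neq0$, the algebra $Q$ is not abelian. It is then
two-dimensional, and it is the metric Lie algebra of some $G^2(\alpha)$. This
is Example \ref{exprod}.
\end{proof}

\begin{remark}
Because (iii) matches connections, the proof also shows that every
AS-connection with nonzero cyclic torsion on $M$, for $n=3$ or $4$, is
isomorphic to the canonical connection of one of the models just found.

The remaining cases with $n\leqslant4$ are immediate. If $T=0$, then $\nabla$
is the Levi-Civita connection and $M$ is a symmetric space. If $T\ne0$ and
$n=2$, then $\fk=0$ by the proof of Lemma \ref{eig}, since three numbers
$\pm\ii$ cannot add up to zero. Case I then gives the hyperbolic plane
$G^2(\alpha)$.
\end{remark}

\end{document}
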